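\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\restate}[2]{\medskip\noindent\textbf{Theorem~\ref{#1}.} {\itshape #2}\par}

\title{Optimal Dynamic Programming on Narrow Grids and\\ Planar Graphs of Bounded Cutwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Geffen, Jansen, de Kroon, and Morel proved that under the Strong Exponential Time Hypothesis (SETH), the running times $\Oh^*(2^k)$ for \textsc{Independent Set} and $\Oh^*(3^k)$ for \textsc{Dominating Set} have optimal bases on planar graphs of cutwidth~$k$. We replace these conditional bounds by unconditional equivalences that hold on far simpler graphs. On subcubic subgraphs of a grid with $k$ rows, of large girth and with cutwidth and bandwidth at most~$k$, the two problems are equivalent to \textsc{3-SAT} at pathwidth $k$ and $k\log 3$, respectively. The reductions take polynomial time, lose only an additive $\Oh(\log n)$ in the width, and extend to the distance versions of both problems.

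Assuming the Primal Pathwidth SETH, we also determine the optimal bases on planar graphs, for cutwidth and for pathwidth, of \textsc{Feedback Vertex Set}, \textsc{Odd Cycle Transversal}, \textsc{Hamiltonian Cycle}, and three further connectivity problems. This answers a question of van Geffen et al. In all these cases planarity does not change the base. That is not a general rule: for \textsc{Connected Odd Cycle Transversal}, it lowers the optimal base for cutwidth from $4$ to $2+\sqrt2$.
\end{abstract}

\section{Introduction}
For many graph problems, the fastest known algorithm on a decomposition of width~$k$ fills tables with $c^k$ entries. Lokshtanov, Marx, and Saurabh~\cite{LMS} showed that under SETH the base~$c$ cannot be improved for several such problems. Van Geffen, Jansen, de Kroon, and Morel~\cite{GJKM} strengthened two of these bounds: SETH excludes time $\Oh^*((2-\varepsilon)^k)$ for \textsc{Independent Set} and time $\Oh^*((3-\varepsilon)^k)$ for \textsc{Dominating Set}, even on a planar graph that comes with a layout of cutwidth~$k$. Their theorems lead to three questions.
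\begin{enumerate}
\item Which hypothesis is necessary, as well as sufficient, for these bounds?\label{q:hyp}
\item Do they persist for bounded degree, for bandwidth, or inside a narrow grid?\label{q:grid}
\item Does planarity ever lower the base of a problem that remains NP-hard on planar graphs?\label{q:other}
\end{enumerate}

Question~\ref{q:hyp} has become urgent, because refutations of SETH have recently been announced; see Lampis and Vasilakis~\cite{LV} for an account. A weaker assumption that is still standing is the \emph{Primal Pathwidth SETH} (pw-SETH) of Lampis~\cite{Lampis}. He proved that it is equivalent to the optimality of base $d$ for \textsc{$d$-Scattered Set} and of base $2r+1$ for \textsc{$r$-Dominating Set}, parameterized by pathwidth. The cases $d=2$ and $r=1$ are \textsc{Independent Set} and \textsc{Dominating Set}, and the bases themselves go back to~\cite{KLP,BL}. Hartmann and Marx~\cite{HM} refined these bounds for subdivided graphs. These results concern pathwidth and treewidth, and do not impose planarity.

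For question~\ref{q:grid}, note that a subgraph of a grid with $k$ rows is about the simplest input on which one would run such a dynamic program: one just sweeps the columns. Concerning question~\ref{q:other}, van Geffen et al.\ asked for the complexity of \textsc{Feedback Vertex Set}, \textsc{Odd Cycle Transversal}, and \textsc{Hamiltonian Cycle} in terms of cutwidth, both on general and on planar graphs. Bojikian, Chekan, Hegerfeld, and Kratsch~\cite{BCHK} and Bojikian, Chekan, and Kratsch~\cite{BCK} settled the general case under SETH, along with several related problems. We are not aware of tight planar bounds for these problems, for cutwidth or for pathwidth. Baste and Sau~\cite{BS} studied the effect of planarity on connectivity problems at a coarser scale.

\paragraph{Our results}
Our main theorem answers questions~\ref{q:hyp} and~\ref{q:grid}. It uses no complexity assumption.

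\newcommand{\mainthm}{Let $\Pi$ be \textsc{$d$-Scattered Set} with $c:=d\ge2$, or \textsc{$r$-Dominating Set} with $c:=2r+1\ge3$. Fix an integer~$g$. The following transformations can be done in polynomial time, where $n$ is the input size.
\begin{enumerate}
\item[(a)] A 3-CNF formula with a path decomposition of width~$p$ is transformed into an equivalent instance $(G,t)$ of~$\Pi$, with a layout of cutwidth and bandwidth at most $k=p/\log c+\Oh(\log n)$. The graph $G$ has maximum degree at most three and girth at least~$g$. It is given as a subgraph of the triangular grid with $k$ rows, and of the square grid with $k$ rows if $c$ is odd.
\item[(b)] An instance of~$\Pi$ on an arbitrary graph with a path decomposition of width~$k$ is transformed into an equivalent 3-CNF formula with a path decomposition of width $k\log c+\Oh(\log n)$.
\end{enumerate}}
\begin{theorem}\label{thm:main}\mainthm\end{theorem}

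The square grid does not suffice for \textsc{Independent Set} unless $\mathrm P=\mathrm{NP}$, because it is bipartite. Cutwidth bounds pathwidth, and an additive $\Oh(\log n)$ in the width costs only a polynomial factor. We therefore obtain the following.

\begin{corollary}\label{cor:equiv}
For $\Pi$, $c$, $g$ as above and every $\alpha>0$, the following are equivalent.
\begin{enumerate}
\item \textsc{3-SAT} can be solved in time $\Oh^*(2^{\alpha p})$, given a path decomposition of width~$p$.
\item $\Pi$ can be solved in time $\Oh^*(c^{\alpha k})$ on all graphs, given a path decomposition of width~$k$.
\item $\Pi$ can be solved in time $\Oh^*(c^{\alpha k})$ on inputs that obey all restrictions of Theorem~\ref{thm:main}(a).
\end{enumerate}
In particular, the base $c$ is optimal on these restricted inputs if and only if pw-SETH holds.
\end{corollary}

As SETH implies pw-SETH, this contains both theorems of~\cite{GJKM}. By the grid minor theorem~\cite{RS}, a class that is closed under topological minors either has bounded treewidth or contains all subcubic planar graphs. On every such class, $\Pi$ is thus either polynomial-time solvable or as hard as on all graphs, in the sense of Corollary~\ref{cor:equiv}. Composing (b) with (a) also gives a planarization theorem: any instance of \emph{pathwidth}~$k$ has an equivalent subcubic planar instance of cutwidth and bandwidth $k+\Oh(\log n)$.

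Our second result answers the planar question of~\cite{GJKM}.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
Problem & cutwidth & pathwidth\\ \hline
\textsc{Feedback Vertex Set} (FVS) & $2$ & $3$\\
\textsc{Odd Cycle Transversal} (OCT) & $2$ & $3$\\
\textsc{Connected Vertex Cover} (CVC) & $2$ & $3$\\
\textsc{Steiner Tree} (ST) & $3$ & $3$\\
\textsc{Connected Dominating Set} (CDS) & $3$ & $4$\\
\textsc{Hamiltonian Cycle} & $1+\sqrt2$ & $2+\sqrt2$\\ \hline
\end{tabular}
\caption{Optimal bases on planar graphs.}\label{tab:bases}
\end{table}

\newcommand{\tablethm}{Let $c$ be an entry of Table~\ref{tab:bases} and let $\varepsilon>0$. Unless pw-SETH fails, the corresponding problem has no $\Oh^*((c-\varepsilon)^k)$-time algorithm on planar graphs that come with a layout of cutwidth~$k$, respectively a path decomposition of width~$k$.}
\begin{theorem}\label{thm:table}\tablethm\end{theorem}

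Every entry is attained on general graphs by a known, possibly randomized, algorithm: see~\cite{BCHK,BCK} for cutwidth and~\cite{LMS,CNPPRW,CKN} for pathwidth. One might now expect the answer to question~\ref{q:other} to be negative. The remaining problem studied in~\cite{BCHK} shows that it is positive.

\newcommand{\coctthm}{\textsc{Connected Odd Cycle Transversal} has a randomized $\Oh^*((2+\sqrt2)^k)$-time algorithm on planar graphs that come with a layout of cutwidth~$k$. Unless pw-SETH fails, for no $\varepsilon>0$ can it be solved in time $\Oh^*((2+\sqrt2-\varepsilon)^k)$ on planar graphs, or in time $\Oh^*((4-\varepsilon)^k)$ on general graphs.}
\begin{theorem}\label{thm:coct}\coctthm\end{theorem}

On general graphs, base~$4$ is attained in~\cite{CNPPRW} and was shown to be optimal under SETH in~\cite{BCHK}.

Van Geffen et al.\ first build a hard graph and then remove its crossings. We make the \emph{computation} planar before choosing a graph problem. It then remains to find, for each problem, a planar way of sending one of about $c^m$ values across $m$ edges or vertices. Several ingredients are borrowed. The link between width and space-bounded computation is due to Iwata and Yoshida~\cite{IY}. Paths along which a value can drift in only one direction appear in~\cite{LMS,KLP,BL}, and Lampis~\cite{Lampis} showed how to tolerate such drift under pw-SETH. An additive logarithmic loss in pathwidth occurs in~\cite{HM}. Classical planar gadgets are credited where we use them.

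\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:programs} develops the common framework. Theorem~\ref{thm:main} is proved in Section~\ref{sec:grid}, Theorem~\ref{thm:table} in Sections~\ref{sec:vertex} and~\ref{sec:ham}, and Theorem~\ref{thm:coct} in Section~\ref{sec:coct}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$, and $\Oh^*$ hides factors polynomial in the input size. A vertex set is \emph{$d$-scattered} if its members have pairwise distance at least~$d$. It \emph{$r$-dominates} the vertices within distance~$r$ of it. \textsc{$d$-Scattered Set} asks for a $d$-scattered set of size at least~$t$, and \textsc{$r$-Dominating Set} for a set of size at most~$t$ that $r$-dominates all vertices. We write $\opt(G)$ for the optimum of the problem under discussion.

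The problems FVS, OCT, CVC, CDS, and ST ask for a set $S$ of at most $t$ vertices. For FVS the graph $G-S$ must be a forest, and for OCT it must be bipartite. For the other three $G[S]$ must be connected, and $S$ must cover all edges, dominate all vertices, or contain a given set of \emph{required} vertices, respectively. \textsc{Connected Odd Cycle Transversal} is OCT with the condition that $G[S]$ is connected.

\paragraph{Width}
A \emph{layout} is an ordering of the vertices. Its \emph{cutwidth} is the largest number of edges that cross a gap between consecutive vertices. Its \emph{bandwidth} is the largest difference between the positions of adjacent vertices. A \emph{path decomposition} is a sequence of vertex sets, called bags, such that every edge lies in a bag and every vertex lies in a nonempty interval of bags. Its width is the largest bag size minus one. A layout of cutwidth~$k$ yields a path decomposition of width at most~$k$. A path decomposition of a formula is one of its primal graph, in which variables are adjacent if they share a clause.

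\medskip\noindent\textbf{Primal Pathwidth SETH}~\cite{Lampis}\textbf{.} \emph{For no $\varepsilon>0$ can \textsc{3-SAT}, given a path decomposition of width~$p$, be solved in time $\Oh^*((2-\varepsilon)^p)$.}

\medskip\noindent Our reductions are deterministic. The lower bounds therefore also apply to randomized algorithms if the hypothesis is assumed for those.

\paragraph{Grids}
The \emph{square grid with $k$ rows} has vertex set $\mathbb Z\times[k]$, with an edge between points that differ by $(1,0)$ or $(0,1)$. The \emph{triangular grid} also has \emph{diagonal} edges, between points that differ by $(1,1)$. Both are planar.

\section{Planarizing computations while preserving width}\label{sec:programs}

\begin{definition}
Let $q\ge2$ and $\Sigma=\{0,\dots,q-1\}$. A \emph{$q$-ary program} on the \emph{registers} $1,\dots,s$ is a sequence of \emph{gates}. A gate consists of a nonempty set $I\subseteq[s]$ and a relation $R\subseteq\Sigma^I\times\Sigma^I$. For each register, every two successive gates that use it are joined by a \emph{wire}. A \emph{run} selects a pair from the relation of each gate: the values that the gate \emph{reads} and those that it \emph{writes}. The run is \emph{exact} if on every wire the value read equals the value written. It is \emph{leaky} if on every wire the value read is at least the value written.
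\end{definition}

Throughout, $q$ and the sizes $|I|$ are bounded by constants. A program \emph{accepts} if it has an exact run, and two programs are \emph{equivalent} if both accept or neither does. A program is \emph{sealed} if it accepts whenever it has a leaky run. It is \emph{local} if every $I$ is an interval and the gates and wires form a connected graph with at least two gates.

\begin{lemma}\label{lem:alphabet}
Fix $a,q\ge2$. An $a$-ary program on $s$ registers can be turned in polynomial time into an equivalent $q$-ary program on $s\log a/\log q+\Oh(1)$ registers.
\end{lemma}
\begin{proof}
Keep the $s$ values on two stacks, like the two halves of a tape. A stack of height $i$ is an integer $X<a^i$, stored as $\lceil i\log a/\log q\rceil$ digits in base~$q$. The stacks grow from opposite ends of a range of $\lceil s\log a/\log q\rceil+2$ registers. Pushing $b$ replaces $X$ by $aX+b$, and popping is division by~$a$ with remainder. Both are done in place, with one gate per digit and a carry smaller than~$a$ held in $\Oh(1)$ scratch registers.

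We start by pushing $s$ arbitrary values. To simulate a gate, we move values from one stack to the other until we have copied all its arguments to scratch registers. We apply its relation there and write the results back in the same way. The stack heights do not depend on the run. Hence we know in advance when a digit register is released, and when one is taken into use and must be set to zero.
\end{proof}

\begin{lemma}\label{lem:seal}
A $q$-ary program with $s$ registers and $N\ge2$ gates can be turned in polynomial time into an equivalent sealed local $q$-ary program on $s+\Oh(\log N)$ registers.
\end{lemma}
\begin{proof}
In a run, let $\Delta(\gamma)$ be the sum of the values that gate $\gamma$ writes to wires, minus the sum of the values it reads from wires. A leaky run satisfies $\sum_\gamma\Delta(\gamma)\le0$, with equality if and only if it is exact. We let the program test this equality.

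New registers are added in pairs, and a pair stores a bit as $(0,1)$ or $(1,0)$. A gate that uses one register of a pair uses both, and reads and writes only these two patterns. Neither pattern is coordinatewise above the other, so leaky runs are exact on the new registers. Extend each original gate $\gamma$ so that it also writes $\Delta(\gamma)$ into $\Oh(1)$ such bits. Follow it by gates that add this number, bit by bit, to a signed counter of $\Oh(\log N)$ such bits. Initial gates set the counter to zero, and final gates allow only the value zero. The result is equivalent to the input, and all its leaky runs are exact.

To make it local, bring the registers of each gate together by gates that swap two neighboring registers, and undo the swaps afterwards. Finally append an identity gate on every two neighboring registers. Exact runs extend to these extra gates. Conversely, omitting the extra gates from a leaky run leaves a leaky run, by transitivity of~$\le$.
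\end{proof}

\begin{proposition}\label{prop:normal}
Fix $q\ge2$. A 3-CNF formula of size~$n$ with a path decomposition of width~$p$ can be turned in polynomial time into a sealed local $q$-ary program on $p/\log q+\Oh(\log n)$ registers that accepts if and only if the formula is satisfiable. Conversely, a $q$-ary program on $s$ registers can be turned in polynomial time into an equivalent 3-CNF formula with a path decomposition of width $s\log q+\Oh(1)$.
\end{proposition}
\begin{proof}
Assign the variables to $p+1$ binary registers so that variables in a common bag get different registers, and go through the bags in order. When a variable appears, a gate writes an arbitrary bit to its register. Each clause is tested, at a bag that contains its variables, by a gate that changes no value. Now apply Lemmas~\ref{lem:alphabet} and~\ref{lem:seal}.

For the converse, make the program binary by Lemma~\ref{lem:alphabet}. Take a variable for every value that is read or written, and identify the two variables of each wire. Express each gate by a 3-CNF formula with $\Oh(1)$ auxiliary variables. The bag of a gate consists of its own variables and those of the wires that pass it.
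\end{proof}

A local program has a natural planar drawing. The registers are horizontal lines, and the gates are \emph{boxes} placed from left to right, each covering the lines of its registers. The wires become disjoint horizontal segments. All graphs that we construct have $\Oh(1)$ vertices in each box and no others, and each edge stays in a box or runs along a wire. Only finitely many different boxes occur, so their contents can be built into the reduction. The \emph{edge load} is the largest number of edges along a wire. The \emph{vertex load} is the largest number of distinct left endpoints of the edges along a wire.

\begin{lemma}\label{lem:transfer}
Let $\Pi$ be a graph problem and $c>1$. Suppose that for infinitely many $m$ there are $q\ge c^m/m^{\Oh(1)}$ and a reduction of this form, with edge load at most $m+2$, from acceptance of local $q$-ary programs to~$\Pi$. Then under pw-SETH the resulting instances cannot be solved in time $\Oh^*((c-\varepsilon)^k)$ for any $\varepsilon>0$, given a layout of cutwidth~$k$. The same holds for vertex load and path decompositions.
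\end{lemma}
\begin{proof}
For a program on $s$ registers, ordering the vertices box by box gives cutwidth at most $(m+2)s+\Oh(1)$. For vertex load, the same bound is attained by taking one bag per box, consisting of its vertices and the left endpoints on the wires that enter or pass it. With Proposition~\ref{prop:normal} we get $k\le(m+2)p/\log q+\Oh(\log n)$. For a sufficiently large constant $m$ we have $(c-\varepsilon)^{(m+2)/\log q}<2$, so the assumed algorithm would refute pw-SETH.
\end{proof}

Except in Section~\ref{sec:ham}, the relation of a gate is enforced by a vertex cover gadget.

\begin{definition}
A \emph{control graph} is a graph $K$ drawn without crossings in a disk, whose vertex set is partitioned into cliques of size at most three, called \emph{cells}. Triangular cells have empty interior. Edges between different cells are \emph{links}. The drawing meets the boundary of the disk only in vertices, called \emph{terminals}. Let $\tau(K)$ be the number of vertices minus the number of cells. Every vertex cover has size at least $\tau(K)$. A \emph{tight cover} is a vertex cover of size $\tau(K)$, that is, one that omits exactly one vertex of each cell.
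\end{definition}

The next lemma combines planar circuits~\cite{McColl} with Lichtenstein's reduction to planar \textsc{Vertex Cover}~\cite{Lichtenstein}.

\begin{lemma}\label{lem:control}
For every nonempty cyclically ordered finite set $T$ and every $\mathcal F\subseteq2^T$, there is a control graph with terminals $T$, in this order, such that:
\begin{enumerate}
\item[(i)] $\mathcal F=\{C\cap T: C\text{ is a tight cover}\}$;
\item[(ii)] the terminals have disjoint closed neighborhoods, and a tight cover that contains a terminal contains none of its neighbors.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a circuit of \textsc{nand} gates, written $\uparrow$, that recognizes~$\mathcal F$. Draw it in the disk with its inputs on the boundary. Replace each crossing of two signals $x,y$ by the planar circuit that computes $u=x\oplus y$ and outputs $x\oplus u=y$ and $u\oplus y=x$. Here an exclusive-or $x\oplus y$ is computed without crossings as $(x\uparrow v)\uparrow(v\uparrow y)$, where $v=x\uparrow y$. Express each gate $z=x\uparrow y$ by the clauses $(x\vee z)$, $(\neg x\vee\neg y\vee\neg z)$, $(y\vee z)$, and add a unit clause for the output. The incidence graph of this formula is drawn in the disk without crossings.

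Replace each variable by a long even cycle whose vertices are alternately \emph{positive} and \emph{negative}, with every second edge forming a cell. A tight cover contains exactly the positive vertices of the cycle, which we read as \emph{true}, or exactly the negative ones. Replace each clause by a cell with one vertex per literal. Link this vertex to a private vertex of the same sign on the cycle of its variable, respecting the cyclic order of the drawing. A literal vertex can be omitted from the cover precisely if the literal is true. Hence the tight covers induce exactly the satisfying assignments. As the terminal of an input, take a positive vertex of its cycle that is not linked to a clause. This gives (i) and~(ii).
\end{proof}

We always apply the lemma in the same way. Each end of a wire gets a group of consecutive terminals in its box. Each value gets a \emph{code}, which is a subset of the group, and distinct values get distinct codes. The box contains a control graph whose tight covers show exactly those combinations of codes that arise from a pair in the relation of the gate. Thus a choice of tight covers in all boxes describes a run, and every run can be described in this way. What remains is to compare the two ends of each wire.

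\section{Independent set and dominating set on narrow grids}\label{sec:grid}
Let $\Pi$ and $c$ be as in Theorem~\ref{thm:main}. We first reduce programs to~$\Pi$ with a single edge along each wire, and then move the graph into a grid.

\begin{lemma}\label{lem:oneedge}
Acceptance of sealed local $c$-ary programs reduces to~$\Pi$ with edge load one. The graph is drawn without crossings inside the boxes and along the wires. For \textsc{$d$-Scattered Set} it has girth at least~$d$.
\end{lemma}
\begin{proof}
Each wire gets a path $v_0v_1\cdots v_{2c-1}$. Its first $c$ vertices are the terminals of one end of the wire, and its last $c$ vertices are those of the other end. The two halves are drawn just outside the disks, so only $v_{c-1}v_c$ runs along the wire. The vertices of the control graphs are called \emph{control vertices}. In both cases below, we show that the instance is positive if and only if the program has a leaky run.

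\emph{Scattered sets.} Number each path starting at the writing end. The code of value $i$ omits only $v_i$ at the writing end, and only $v_{c+i}$ at the reading end. Replace each edge of a control graph by a path of length $d-1$. To each interior vertex of such a path attach a pendant path of length $d-1$, called a \emph{guard}. Every cycle contains a replaced edge and at least one further edge, so the girth is at least~$d$. Let $t$ be the number of guards plus the number of cells.

A $d$-scattered set has at most one vertex on each guard, including its point of attachment. The tip of a guard has distance at least~$d$ from everything off that guard. So there is a solution of size $t$ if and only if some $d$-scattered set $S$ of control vertices has as many elements as there are cells. A path of length less than $d$ between control vertices is either a single replaced edge or a part of a wire path. Hence $S$ must be the complement of tight covers, and these describe a run. The only further condition is that on a wire where $i$ is written and $j$ is read, the vertices $v_i$ and $v_{c+j}$ are at least $d=c$ apart on the path. This says that $j\ge i$.

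\emph{Dominating sets.} Number each path starting at the reading end. The code of value $i$ is $\{v_i\}$ at the reading end and $\{v_{c+i}\}$ at the writing end. Replace each edge of a control graph by a path of length~$2r$. The \emph{targets} are the midpoints of these paths, and the vertices $v_{r+1},\dots,v_{3r}$ of each wire path. To each vertex that is not a target attach a pendant path of length $2r$, again called a guard. Let $t$ be the number of guards plus $\sum_K\tau(K)$.

The tip of a guard can only be $r$-dominated from the outer half of the guard, and such a vertex reaches no target. The midpoint of the guard $r$-dominates the entire guard, including its point of attachment. So the instance is positive if and only if the targets can be $r$-dominated by $\sum_K\tau(K)$ vertices of the graph without guards. We may assume that these are control vertices. Indeed, move an interior vertex of a replaced edge to the nearer end, and move a midpoint to an end that is a terminal if there is one, or else to either end. At most one end is a terminal, so no target is lost.

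A set of control vertices $r$-dominates all midpoints if and only if it covers every control graph. By the budget these covers are tight and describe a run. The targets on a wire path can only be reached along that path. If $i$ is written and $j$ is read, then $v_j$ and $v_{c+i}$ miss exactly the targets $v_\ell$ with $j+r<\ell\le i+r$. There are none if and only if $j\ge i$.
\end{proof}

To \emph{stretch} a vertex $v$ is to replace it by a path $P=u_0\cdots u_c$, attaching each former edge of $v$ to either $u_0$ or~$u_c$. Subdividing an edge $c$ times is a special case. The effect is well known for $c\in\{2,3\}$, and subdivisions for larger distances are studied in~\cite{HM}.

\begin{lemma}\label{lem:stretch}
Let $G'$ arise from $G$ by stretching a vertex. For \textsc{$d$-Scattered Set}, assume that $G$ has girth at least~$d$. Then $\opt(G')=\opt(G)+1$.
\end{lemma}
\begin{proof}
We start with \textsc{$r$-Dominating Set}.

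($\le$) Let $S$ be a solution in $G$ and $\delta=\dist_G(v,S)\le r$. By symmetry, a shortest path from $S$ to $v$ ends at $u_0$ in~$G'$; if $v\in S$ we identify it with~$u_0$. Add $u_{c-\delta}$ to~$S$. The old set reaches $u_0,\dots,u_{r-\delta}$ and the new vertex reaches the rest of~$P$. Both ends of $P$ are within distance $\delta$ of the new set, so all other vertices are still $r$-dominated.

($\ge$) A solution $S'$ in $G'$ meets $P$, because it reaches~$u_r$. If it has two vertices on~$P$, then contracting $P$ gives a smaller solution in~$G$. Otherwise, by symmetry, $S'\cap P=\{u_{c-\delta}\}$ with $\delta\le r$. This vertex does not reach $u_{r-\delta}$, so some $x\in S'\setminus P$ has distance at most $\delta$ from~$u_0$. Every vertex outside $P$ that is reached by $u_{c-\delta}$ lies within distance $r-\delta$ of $v$ in~$G$, and is therefore reached by~$x$. So $S'\setminus P$ is a solution in~$G$.

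Now consider \textsc{$d$-Scattered Set}.

($\ge$) Let $S$ be a solution in $G$ and $\delta=\dist_G(v,S)$. If $\delta\ge d/2$, add $u_{\lfloor d/2\rfloor}$. Otherwise let $x\in S$ be nearest to~$v$, with a shortest path that ends at $u_0$ as above, and add $u_{d-\delta}$. The new vertex has distance at least $\delta$ from both ends of~$P$, and the members of $S\setminus\{x\}$ have distance at least $d-\delta$ from both ends. A path from $x$ that reaches the new vertex from the side of $u_0$ has length at least~$d$. If one of length less than $d$ arrived from the side of $u_d$, then $u_0$ and $u_d$ would be joined by a walk of length less than $d$ without edges of~$P$. This would give a cycle of length less than $d$ in~$G$.

($\le$) From a maximum solution $S'$ in $G'$, delete a vertex $x$ that is nearest to~$P$, and contract~$P$. If $S'$ has two vertices on $P$, they are $u_0$ and $u_d$, and the result is clearly $d$-scattered. Otherwise the remaining vertices lie outside~$P$, and it suffices to show $\dist(y,u_0)+\dist(z,u_d)\ge d$ for any two of them. If $x=u_j$, the two terms are at least $d-j$ and~$j$. If $x\notin P$ has distance $\delta$ from $P$, say attained at~$u_0$, they are at least $d-\delta$ and~$\delta$.
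\end{proof}

\restate{thm:main}{\mainthm}
\begin{proof}
(a) Apply Proposition~\ref{prop:normal} with $q=c$, obtaining $s=p/\log c+\Oh(\log n)$ registers, and then Lemma~\ref{lem:oneedge}. While some vertex has degree at least four, stretch it inside its box, giving two edges that are consecutive in the drawing to $u_0$ and the others to~$u_c$. This preserves planarity and does not decrease the girth. Let $H$ be the resulting subcubic graph.

\begin{claim}
The grid with $s+\Oh(1)$ rows contains a subdivision of $H$ in which every edge becomes a path of length at least $g$ and congruent to $1$ modulo~$c$. It uses no diagonal edges if $c$ is odd, and $\Oh(1)$ of them between any two consecutive columns if $c$ is even.
\end{claim}
\begin{proof}
A box contains a plane subcubic graph, with stubs of the wire edges ending on its left and right sides. Approximating this drawing in a sufficiently fine square grid gives a subdivision inside a grid rectangle, with the stubs in the same order. Refine the grid by a further constant factor, so that every edge and every stub contains a straight piece of length $g+2c$ with free space on both sides. There are finitely many different boxes, so all rectangles have at most $B$ rows for a constant~$B$.

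Use $s+B$ rows and give each gate its own range of columns. For a gate on the registers $i,\dots,j$, place its rectangle within the rows $i,\dots,j+B$. A passing wire of register $\ell$ runs in row $\ell$ if $\ell<i$, and in row $\ell+B$ if $\ell>j$. Between two gates, at most $s$ wires must change rows while keeping their order. We reserve $s+2$ columns for this, and move one wire at a time in a column of its own. First we move the wires whose row number decreases, in increasing order, and then the others, in decreasing order. No two wires meet.

Finally we correct the lengths on the straight pieces. Replacing a grid edge by three sides of a square adds two to the length, and replacing it by two sides of a triangle adds one. Fewer than $c$ such detours, made on alternate edges, give any residue modulo~$c$. If $c$ is odd, squares suffice.
\end{proof}

Let $G$ be this subdivision. It arises from the graph of Lemma~\ref{lem:oneedge} by stretching. By Lemma~\ref{lem:stretch}, adding the number of stretchings to~$t$ gives an equivalent instance. Order the vertices by columns, and within a column by rows. With $h=s+B$, the bandwidth is at most $h+1$. A gap is crossed by at most $h$ horizontal edges, one vertical edge, and $\Oh(1)$ diagonal edges. So we can take $k=s+\Oh(1)$.

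(b) By Proposition~\ref{prop:normal}, it suffices to give an equivalent $c$-ary program on $k+\Oh(\log n)$ registers. We follow the usual dynamic programs. Let vertices enter and leave the bag one at a time, and keep one register for each vertex of the bag. A counter in $\Oh(\log n)$ further registers counts the selected vertices, and is compared with $t$ at the end.

For \textsc{$r$-Dominating Set}, an entering vertex guesses a label in $\{0,\dots,r\}$, where $0$ means that it is selected. A positive label carries a flag, which is initially off. This makes $2r+1$ values. For every edge whose endpoints have different labels, a gate turns on the flag of the endpoint with the larger label. A vertex may leave only if it is selected or flagged. In an exact run, every vertex has a path with decreasing labels to a selected vertex. Conversely, the distances to a solution give an exact run.

For \textsc{$d$-Scattered Set}, we decide whether to select a vertex when it leaves. The register of $u$ holds $f(u)=\min\{d,\dist_G(u,S)\}\in[d]$, where $S$ is the set selected so far. The bag separates $S$ from an entering vertex~$u$, so $f(u)$ is the minimum of $d$ and all values $f(v)+\dist_G(v,u)$ for $v$ already in the bag. A leaving vertex $v$ may be selected only if $f(v)=d$, and then each $f(u)$ is replaced by $\min\{f(u),\dist_G(u,v)\}$. The reduction knows all distances, so these updates are sequences of gates on $\Oh(1)$ registers.
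\end{proof}

\section{Lower bounds for cycle hitting and connectivity on planar graphs}\label{sec:vertex}
In this section we prove the first five rows of Table~\ref{tab:bases} by one construction. We call CVC, ST, and CDS the \emph{connected} problems. Fix an entry $c$ of these rows, a multiple $m$ of~$c$, and a local program over the alphabet described below.

A \emph{cover gadget} on a pair $\{u,v\}$ is the edge $uv$ for CVC. For ST and CDS it is a new vertex adjacent to $u$ and $v$, called its \emph{apex}, which for ST is required. For FVS and OCT it consists of both the edge and the apex. We replace every edge of every control graph by a cover gadget.

\paragraph{Strands}
Each wire carries $m$ parallel \emph{strands}. A strand has consecutive terminals $y,a$ at the writing end and $y',a'$ at the reading end. For cutwidth we use \emph{edge strands}, which consist of the path $y\,a\,a'\,y'$. For pathwidth we use \emph{vertex strands}, which consist of the path $y\,a\,y'$ and a cover gadget on $\{a,a'\}$, with its apex in the reading box. The interior vertices of the path are called \emph{bare}.

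A vertex set $S$ shows a two-bit \emph{letter} at each end of a strand. At the writing end the bits record whether $a\in S$ and whether $y\in S$. At the reading end they record the same for $a'$ and~$y'$, except that on a vertex strand the first bit is $1$ when $a'\notin S$. We use the following $c$ letters.
\begin{center}
\begin{tabular}{lll}
\hline
& edge strands & vertex strands\\ \hline
FVS, OCT & $00\leftrightarrow01$ & $00\leftrightarrow01,\ \ 11$\\
CVC & $10\leftrightarrow11$ & $10\leftrightarrow11,\ \ 01$\\
ST & $10\leftrightarrow11,\ \ 01$ & $10\leftrightarrow11,\ \ 01$\\
CDS & $10\leftrightarrow11,\ \ 01$ & $10\leftrightarrow11,\ \ 00\leftrightarrow01$\\ \hline
\end{tabular}
\end{center}
Let $\sigma$ exchange the letters joined by an arrow and fix the remaining letter, if there is one. The values of the program are the words $w$ of length $m$ in which each letter occurs $m/c$ times. There are $q\ge c^m/(m+1)^c$ of them. The code of $w$ shows $w$ at the writing end and $\sigma(w)$ at the reading end.

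\paragraph{Anchors}
For the connected problems we join the control vertices through the faces, an idea that goes back to Garey and Johnson~\cite{GJ}. A control graph divides its disk into regions. In each region put an \emph{anchor}, adjacent to all control vertices on the boundary of the region that are not bare. For ST the anchors are required, and for CVC and CDS each gets a pendant leaf. Along each wire, just above its strands, add an edge between an anchor of one box and an anchor of the other.

\paragraph{Hubs}
For FVS and OCT, give each wire two \emph{hubs} $h,h'$, placed on the boundaries of the two disks just above its terminals. Join $h$ to all terminals $y$ of the wire, and $h'$ to all terminals~$y'$. Join $h$ and $h'$ by a path of length two for edge strands, and of length one for vertex strands. Then the path of each strand closes an odd cycle with the hubs.

The cells are disjoint, and each touches the boundary of the disk at most once. Hence the edges $hy$ and $h'y'$ can be drawn inside the disks, close to the boundary, so that they avoid all cells and each other. They may cross links. At such a crossing, subdivide the link by two vertices $z,z'$, which form a new cell. One of them can be omitted from a cover if and only if the cover contains an end of the old link, so property~(i) of Lemma~\ref{lem:control} is preserved. Cut the hub edge at the crossing, end each loose piece in a new vertex adjacent to both $z$ and~$z'$, and subdivide one of the pieces. After a tight cover is deleted, exactly one of $z,z'$ remains, and the hub edge has just become four edges longer. We do this before inserting the cover gadgets.

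\medskip
In all cases the graph $G$ is planar, and its edge load or vertex load, respectively, is $m+1$. Let $t$ be $\sum_K\tau(K)$ plus the number of anchors and required apexes. By Lemma~\ref{lem:transfer}, the first five rows of Table~\ref{tab:bases} follow from the next lemma.

\begin{lemma}\label{lem:five}
The graph $G$ has a solution of size at most $t$ if and only if the program accepts.
\end{lemma}
\begin{proof}
($\Rightarrow$) Let $S$ be such a solution. For FVS and OCT we may replace any apex in $S$ by one of its neighbors, after which $S$ meets the pair of every cover gadget. For the connected problems this holds already, and $S$ contains all anchors, since an apex or leaf in~$S$ needs a neighbor in~$S$. By the budget, $S$ consists of the anchors, the required apexes, and a tight cover of each control graph. These covers describe a run. We show that it is exact.

Consider a wire. On a vertex strand, a first bit $1$ at the reading end forces a first bit $1$ at the writing end, by the cover gadget on $\{a,a'\}$. Both ends show equally many such bits, so on vertex strands the first bits agree everywhere. We claim that on any strand, a letter $\beta0$ at one end forces $\beta1$ at the other end.
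\begin{itemize}
\item For FVS and OCT the letter is $00$, and the first bit at the other end is~$0$. If that end showed $00$ as well, an odd cycle through the hubs would avoid~$S$.
\item For the letter $10$, a bare vertex lies in $S$ and must be connected to the anchors. By Lemma~\ref{lem:control}(ii), a bare vertex in $S$ has no neighbor of its control graph in~$S$. On a vertex strand we also have $a'\notin S$. So the connection must follow the path of the strand to its other end, which therefore shows $11$.
\item For the letter $00$ in CDS, the vertex $a\notin S$ must be dominated. No apex is in~$S$, so $y$ or $y'$ is, and the other end shows $01$.
\end{itemize}
All letters occur equally often at both ends. Thus the positions of $\beta0$ at one end are exactly the positions of $\beta1$ at the other, and an unpaired letter fills the remaining positions. So the value read equals the value written.

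($\Leftarrow$) Let $S$ consist of tight covers that describe an exact run, the anchors, and the required apexes. It meets the pair of every cover gadget. For FVS and OCT, a cycle of $G-S$ can therefore use no edge of a cover gadget, and would have to contain the whole path of some strand. But $S$ contains $y$ or $y'$ on every strand. Hence $G-S$ is a forest.

For the connected problems, any two regions of a disk are joined by a curve that avoids all vertices and all edges at bare vertices, by Lemma~\ref{lem:control}(ii). Each edge of the control graph that the curve crosses has an endpoint in~$S$, and this endpoint is adjacent to the anchors on both sides. As the program is local, all anchors lie in one component of $G[S]$. This component contains all control vertices of $S$ that are not bare. Bare vertices of $S$ occur only on strands that show $10$ and $11$, and are connected through $y$ or~$y'$. Every apex has a neighbor in~$S$. So $G[S]$ is connected. For CVC, the table of letters shows that all strand edges are covered. For CDS, it shows that each bare vertex outside $S$ has a neighbor $y$ or $y'$ in~$S$, while the anchors dominate their leaves and the other control vertices.
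\end{proof}

\section{Lower bound for Hamiltonian cycle on planar graphs}\label{sec:ham}
We work with plane graphs in which some edges are \emph{forced}. A \emph{tour} is a Hamiltonian cycle that uses all forced edges. A forced edge may be replaced by a path of forced edges at any time. At the very end we subdivide every forced edge, which turns tours into ordinary Hamiltonian cycles. The following lemma takes the place of Lemma~\ref{lem:control}. The exclusive-or gadget in its proof, and the way in which it crosses edges, are due to Garey, Johnson, and Tarjan~\cite{GJT}.

\begin{lemma}\label{lem:hamcontrol}
Suppose a box contains unforced edges $e_1,\dots,e_n$ and a forced edge~$f$, all of which can be reached from one point by curves in the box that cross only forced edges. Let $\emptyset\ne R\subseteq\{0,1\}^n$. Then the graph can be modified inside the box, preserving planarity, so that the new tours correspond to the old tours whose incidence vector on $e_1,\dots,e_n$ lies in~$R$. Corresponding tours agree outside the box.
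\end{lemma}
\begin{proof}
To insert a \emph{selector}, replace a piece of $f$ by a path whose edges are alternately forced and unforced, beginning and ending with a forced edge. Join a new vertex to both ends of each unforced edge of the path. A tour skips exactly one of these edges in order to visit the new vertex, and it can be any one of them.

Insert a selector with an edge $f_\rho$ for each $\rho\in R$. For each $i\in[n]$, insert a selector with an edge $g_i$ and an edge $g_{i,\rho}$ for each $\rho\in R$ with $\rho_i=1$. Require that $g_{i,\rho}$ is used if and only if $f_\rho$ is, and that $g_i$ is used if and only if $e_i$ is. When $f_\rho$ is skipped, these requirements say that $e_i$ is used exactly if $\rho_i=1$. An \emph{xor-constraint} demands that exactly one of two edges is used. Each of our requirements amounts to two xor-constraints with a common edge, taken from a new selector with two edges.

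Draw each xor-constraint as a simple curve between interior points of its two edges. We can choose these curves in general position, so that they cross only forced edges and each other. We eliminate them one at a time.

Where the current curve crosses a forced edge, replace a short piece of that edge by two parallel unforced edges. A tour uses exactly one of them, and either is possible. Split the curve into two curves that end on these two edges. The two new constraints together are equivalent to the old one.

Now each piece of the curve joins two edges $uu'$ and $vv'$ and crosses no edge. Subdivide these edges into $u\,u_1u_2u_3u_4\,u'$ and $v\,v_1v_2v_3v_4\,v'$, and draw four forced edges $u_iv_i$ along the piece. On the first path a tour uses either $\{uu_1,u_2u_3,u_4u'\}$ or $\{u_1u_2,u_3u_4\}$, and likewise on the second. The same choice on both paths closes a 4-cycle. Different choices give a path through all eight new vertices, from $u$ to $u'$ or from $v$ to~$v'$. So the constraint is enforced. The edges $uu_1$ and $u_4u'$ are used exactly when $uu'$ was, so they inherit the other curves that ended on $uu'$, and similarly for $vv'$. Curves that crossed the piece now cross four forced edges. Hence we can continue with the next curve.
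\end{proof}

\paragraph{Ports}
Let $m\ge4$ be even. A \emph{signature} $(\delta,M)$ consists of a vector $\delta\in\{0,1,2\}^m$ with $\delta_1=1$, and a noncrossing perfect matching $M$ of $\{i:\delta_i=1\}$. We build one plane graph, the \emph{port}, that can show every signature on its boundary vertices $a_1,\dots,a_m$.

Take a path $z_1\cdots z_{3m}$ and join $a_i$ to $z_{3i-2},z_{3i-1},z_{3i}$, all by unforced edges. On the other side of the path, a \emph{track} of forced edges leaves each~$z_j$. The tracks are parallel, and their far ends are joined in the pairs $\{1,2\},\{3,4\},\dots$ by forced edges called \emph{caps}. To insert a \emph{switch} on two neighboring tracks, make a short piece of each an unforced edge, and complete these to a 4-cycle by two more unforced edges. A tour uses either the two edges \emph{along} the tracks or the two edges \emph{across}. A \emph{setting} specifies which edges of the switches and of the path $z_1\cdots z_{3m}$ are used. Since every $z_j$ has degree two in a tour, it determines all used edges of the port.

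\begin{lemma}\label{lem:port}
The switches can be chosen so that every signature $(\delta,M)$ has a setting with the following property. The used edges form disjoint paths, $a_i$ has degree $\delta_i$ in them, all other vertices of the port have degree two, and the ends of the paths are paired by~$M$.
\end{lemma}
\begin{proof}
We first show that for every noncrossing perfect matching $N$ of $[3m]$, some sequence of switches, all set across, turns the tracks into paths that pair the $z_j$ by~$N$, without forming a cycle. We use induction on $\sum_{\{j,j'\}\in N}|j-j'|$. If no pair is nested in another, then the caps realize~$N$. Otherwise some pair $\{j,j+1\}$ is nested in another pair. Let $\{b,b'\}$ with $b<j$ be the innermost pair around it. Replacing these two pairs by $\{b,j\}$ and $\{j+1,b'\}$ gives a noncrossing matching with a smaller sum. Realize that matching, and add a switch on tracks $j,j+1$ next to the path. For the port we concatenate the sequences for all~$N$. Switches that are not needed are set along the tracks.

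Now let $(\delta,M)$ be given. For $i=1,\dots,m$, connect $a_i$ to $\delta_i$ consecutive vertices among its three neighbors. Do this so that the chosen indices, starting with $1$, are alternately odd and even. Their total number is even, so the other $z_j$ form intervals of even length, which we match along the path. This divides $[3m]$ into \emph{singles}, attached to an $a_i$ with $\delta_i=1$, and neighboring \emph{couples}, joined by an edge or through an $a_i$ with $\delta_i=2$. If a single $j$ is followed by exactly $\ell$ couples, put $\{j,j+1\},\dots,\{j+2\ell-2,j+2\ell-1\}$ into~$N$. This leads the path from $z_j$ through these couples to $z_{j+2\ell}$. Pair these last indices according to~$M$. The matching $N$ is noncrossing, and we set the switches to realize it.
\end{proof}

Cygan, Kratsch, and Nederlof~\cite{CKN} found $2^\ell$ perfect matchings on $2\ell+2$ points, each of which forms a single cycle with exactly one of them. We need such a family without crossings. Group the points into consecutive pairs, called \emph{ribbons} and numbered $0,\dots,\ell$. For $A\subseteq[\ell]$ define $M_A$ as follows. A ribbon outside $A\cup\{0\}$ has its two points matched to each other. The second point of each ribbon in $A\cup\{0\}$ is matched to the first point of the cyclically next ribbon in $A\cup\{0\}$. This matching is noncrossing.

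\begin{proposition}\label{prop:ribbons}
The multigraph $M_A\cup M_B$ is a single cycle if and only if $B=[\ell]\setminus A$.
\end{proposition}
\begin{proof}
If a ribbon lies in exactly one of $A$ and $B$, then the cycle through it comes from the previous ribbon of that set, visits both points, and continues to the next ribbon of that set, where ribbon~$0$ counts for both sets. Deleting the ribbon thus preserves the number of cycles. After all such deletions the two matchings coincide, and form one cycle per remaining ribbon. So there is a single cycle if and only if only ribbon~$0$ remains.
\end{proof}

\restate{thm:table}{\tablethm}
\begin{proof}
By Section~\ref{sec:vertex}, only \textsc{Hamiltonian Cycle} remains. Put a port at each end of each wire, with its caps facing the inside of the box. Call the boundary vertices $a_i$ at the writing end and $a_i'$ at the reading end. For cutwidth, add unforced edges $a_ia_i'$, and let $D=\{1,2\}$ and $\bar\delta=\delta$. For pathwidth, identify $a'_i$ with $a_i$ in the writing box, and let $D=\{0,1,2\}$ and $\bar\delta_i=2-\delta_i$. The edge load or vertex load, respectively, is~$m$.

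A value is a pair $(\delta,A)$, where $\delta\in D^m$ has $\delta_1=\delta_2=1$ and an even number $2\ell+2$ of ones, and $A\subseteq[\ell]$. With $\mu=|D|-1$, the number of values is
\[
q=\sum_{\ell}\binom{m-2}{2\ell}2^\ell\mu^{m-2-2\ell}
=\frac{(\mu+\sqrt2)^{m-2}+(\mu-\sqrt2)^{m-2}}2\ge\frac{(\mu+\sqrt2)^{m-2}}2 .
\]
The code of $(\delta,A)$ is a fixed setting for $(\delta,M_A)$ at the writing end, and a fixed setting for $(\bar\delta,M_{[\ell]\setminus A})$ at the reading end. Given a code at each end, the degrees of the boundary vertices can be completed to two precisely if the two values have the same~$\delta$. By Proposition~\ref{prop:ribbons}, the component formed by the two ports therefore has a tour with these settings if and only if the values are equal.

Next we merge the components. Whenever two ports are consecutive around a box and lie in different components, remove a cap $uu'$ of one and a cap $vv'$ of the other, choosing the caps nearest to each other. Add two noncrossing forced edges $uv$ and $u'v'$. These form an edge cut, so the tours of the merged component correspond to pairs of tours of the old components. The program is local, so in the end the graph is connected.

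Inside a box, all edges of the switches and of the paths $z_1\cdots z_{3m}$ can be reached from its center by crossing only forced edges. By Lemma~\ref{lem:hamcontrol} we can restrict the settings of its ports to the combinations of codes that the gate allows. (If some gate has an empty relation, we output a fixed negative instance.) The resulting planar graph has a tour if and only if the program has an exact run. Now apply Lemma~\ref{lem:transfer} with $c=\mu+\sqrt2$.
\end{proof}

\section{Planarity helps for connected odd cycle transversal}\label{sec:coct}
Both planar bounds in Theorem~\ref{thm:coct} come from the same count. Consider a sequence of edges, each of which is either unused or used in one of two ways, with one extra bit between every two consecutive unused edges. Such configurations are counted by the transfer matrix
\[
Q=\begin{pmatrix}2&1\\2&2\end{pmatrix},
\]
whose rows and columns are indexed by \emph{used} and \emph{unused}. Its eigenvalues are $2\pm\sqrt2$.

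\begin{lemma}\label{lem:coctalg}
On a planar graph with a layout of cutwidth~$k$, \textsc{Connected Odd Cycle Transversal} can be solved in randomized time $\Oh^*((2+\sqrt2)^k)$.
\end{lemma}
\begin{proof}
The problem is trivial unless exactly one component is not bipartite, so assume that $G$ is connected and not bipartite. Fix a planar drawing, and call a face \emph{odd} if its boundary walk has odd length. A connected set $S$ meets all odd cycles if and only if it meets all odd faces. Indeed, the boundary of an odd face contains an odd cycle. Conversely, an odd cycle has an odd face on each side, and a connected set that avoids the cycle lies on one side only.

We use a variant of Cut\&Count~\cite{CNPPRW}. Try each vertex $v_0$ as a member of the solution, and give the vertices independent random weights from $[2|V(G)|]$. For each size and weight of~$S$, we count modulo two the triples $(S,F,\chi)$ in which $S\ni v_0$ meets all odd faces, $F\subseteq E(G[S])$, and $\chi$ is a proper 2-coloring of $(S,F)$ with $\chi(v_0)=1$. For fixed $S$ and $\chi$, the number of choices for $F$ is odd if and only if $\chi$ is constant on each component of $G[S]$. So $S$ contributes an odd number if and only if $G[S]$ is connected. By the isolation lemma~\cite{MVV}, if there is a solution containing $v_0$, then with probability at least $1/2$ a unique one has minimum weight, and one of the counts is odd. Note also that a disconnected pair $(S,F)$ has an even number of colorings~$\chi$. We may therefore discard any collection of disconnected pairs.

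We sweep the layout from left to right. The state at a gap records, for each edge of the cut, whether it is in $F$, and if so the color of its left endpoint. For each odd face incident with the cut, it also records a bit that tells whether $S$ meets this face to the left of the gap. Every face with vertices on both sides is incident with the cut, so this information suffices. To pass a vertex $v$, first choose whether $v\in S$ and choose its color. Check and forget the edges and faces that end at~$v$, update the bits, and add up the counts of equal outcomes. Then choose which of the edges starting at $v$ lie in~$F$. Each old state has at most three outcomes, and each new state comes from at most three outcomes. So the time is the number of states, up to polynomial factors.

Every face is incident with the cut an even number of times. Hence each component $Z$ of the graph formed by the duals of the cut edges has an Euler tour. Let $\ell$ be its length. A face incident with an edge of $F$ in the cut has already been met by~$S$. Following the tour, we see that the state has at most $\operatorname{tr}(Q^\ell)-2^\ell$ restrictions to $Z$ in which some edge is in~$F$.

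Suppose that no edge of $F$ is dual to an edge of~$Z$. If $(S,F)$ is connected, then $S$ lies in the region of the plane minus $Z$ that contains~$v_0$. Since $Z$ is connected, this region is bounded by a single closed walk. Each corner of that walk corresponds to a maximal part of a face boundary of $G$ without cut edges, and the parts of consecutive corners share a vertex. So the vertices of the region that lie on faces belonging to $Z$ are all to the left of the gap, or all to the right. In the first case all bits on $Z$ must be~$1$, and in the second they must all be~$0$. Which case applies does not depend on~$S$. We discard the states with other bits. This criterion depends only on $(S,F)$, and among the pairs being counted it removes only disconnected ones. The number of restrictions to $Z$ that remain is at most
\[
(2+\sqrt2)^\ell+(2-\sqrt2)^\ell-2^\ell+1\le(2+\sqrt2)^\ell .
\]
They are easily enumerated along the tour. Multiplying over all $Z$ gives at most $(2+\sqrt2)^k$ states.
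\end{proof}

\restate{thm:coct}{\coctthm}
\begin{proof}
The algorithm is Lemma~\ref{lem:coctalg}. For the lower bounds we use the construction of Section~\ref{sec:vertex} with edge strands, with the cover gadgets of OCT, and with anchors. Each anchor forms a triangle with two new vertices of degree two. As in Lemma~\ref{lem:five}, a solution within the budget consists of the anchors and tight covers, and the letter $10$ at one end of a strand forces $11$ at the other. Conversely, such a set is connected if its bare vertices occur only on strands that show $10$ and $11$.

\emph{General graphs.} Add the hubs as well, but leave their crossings in place. Use balanced words over the four letters $10\leftrightarrow11$ and $00\leftrightarrow01$. By counting, $10$ and $11$ face each other in all positions where either occurs. In the other positions, the odd cycles through the hubs make $00$ force $01$, and counting shows that the run is exact. Conversely, an exact run gives a connected set whose removal leaves a forest. The edge load is $m+2$, so Lemma~\ref{lem:transfer} applies with $c=4$.

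\emph{Planar graphs.} Use no hubs, and the letters $10\leftrightarrow11$ and $01$. Let $a_i,a_i'$ be the bare vertices of strand~$i$. Between strands $i$ and $i+1$, add a terminal $b_i$ at the writing end and a terminal $b'_i$ at the reading end. Outside the disks, join $b_i$ to $a_i$ and to $a_{i+1}$ by paths of length two. Join $b_i'$ to $a_i'$ and $a'_{i+1}$ by paths of lengths two and three. Together with the edges $a_ia'_i$, this forms a subdivided ladder whose inner faces have length eleven. The graph is planar, and the new interior vertices are excluded from solutions by the budget.

Consider the words $w$ of length $m$ over the three letters, together with a choice of $b_i$ or $b_i'$ for each $i$ with $w_i=w_{i+1}=01$. By the matrix $Q$, there are $\Omega((2+\sqrt2)^m)$ such objects. Classify them by the numbers of letters $10$, of letters $11$, of chosen~$b_i$, and of chosen~$b'_i$. The values are the members of a largest class, so $q\ge(2+\sqrt2)^m/m^{\Oh(1)}$. The code at the writing end consists of $w$ and the chosen $b_i$. The code at the reading end consists of $\sigma(w)$ and the chosen~$b'_i$.

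In a solution, $10$ forces $11$ at the other end, so by counting the two values on a wire have the same word. Whenever $w_i=w_{i+1}=01$, the odd face between the two strands requires $b_i$ or $b_i'$. The number of these vertices in the solution equals the number of such~$i$. So exactly one is present for each~$i$, and the two values are equal. Conversely, an exact run gives a connected set that meets every cover gadget and every inner face of every ladder. A cycle in a ladder contains all vertices of some inner face, so removing the set leaves a forest. Lemma~\ref{lem:transfer} applies with $c=2+\sqrt2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
For \textsc{Independent Set}, \textsc{Dominating Set}, and their distance versions, subcubic subgraphs of a narrow grid already capture the full difficulty of dynamic programming over path decompositions. Any improvement of the base on these graphs would carry over to \textsc{3-SAT} parameterized by pathwidth, and conversely. Under pw-SETH, planarity leaves the base unchanged for six further problems, but lowers it for a seventh.

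Several questions remain. The lower bounds of Theorems~\ref{thm:table} and~\ref{thm:coct} are proved in one direction only, and we do not know whether a failure of pw-SETH would speed up the algebraic algorithms for connectivity problems. Our lower bounds apply to treewidth, but the equivalence of Corollary~\ref{cor:equiv} is not shown to extend to it. Finally, what is the optimal base for \textsc{Dominating Set} on \emph{induced} subgraphs of the square grid with $k$ rows? There, neighboring rows can no longer serve as independent wires.

\end{document}
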